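\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint}
\newcommand*\Pcal{\mathcal P}
\newcommand*\Rbb{\mathbb R}
\newcommand*\NX{{N^1\!X}}
\newcommand*\loc{\mathrm{loc}}
\newcommand*\dbl{\mathrm{dbl}}
\newcommand*\PI{\mathrm{PI}}
\newcommand*\dd{\mathrm{d}}
\newcommand*\emb{\hookrightarrow}
\newcommand*\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
On a doubling metric measure space with a Poincar\'e inequality, a Newtonian function whose upper gradient is sufficiently integrable agrees quasi-everywhere with a continuous function. If the space is locally compact, the function itself is continuous. Mal\'y proved this for Newtonian spaces based on quasi-Banach function lattices, including the borderline cases of Zygmund and Lorentz integrability. We give a short, self-contained proof of the full result. One rearrangement estimate serves all the cases, and nothing about the Sobolev capacity is used except its definition.
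\end{abstract}

\title[Continuity of Newtonian functions]{A short proof of the continuity of Newtonian functions on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}
Newtonian spaces, introduced by Shanmugalingam~\cite{Sha}, are Sobolev spaces on metric measure spaces in which the upper gradients of Heinonen and Koskela~\cite{HeiKos} take the place of derivatives. Their elements are defined at every point. A Morrey-type theorem can therefore say more here than it does for distributional Sobolev functions: a function can be made continuous by a change on a set of capacity zero, and often no change is needed.

Suppose that the measure is doubling, of dimension $s$, and that a $p$-Poincar\'e inequality holds. Haj\l asz and Koskela~\cite[Theorem~5.1]{HajKos} obtained H\"older continuous representatives for gradients in $L^p$ with $p>s$. At the critical exponent, the Euclidean results of Stein~\cite{Ste} and of Kauhanen, Koskela and J.~Mal\'y~\cite{KauKosMal} point to the Lorentz space $L^{s,1}$. Metric versions were given by Romanov~\cite{Rom} and Ranjbar-Motlagh~\cite{Ran}. L.~Mal\'y~\cite[Theorem~7.1]{Mal} considered the Newtonian space $\NX$ based on any quasi-Banach function lattice $X$ that embeds locally into a suitable Lebesgue, Zygmund or Lorentz space. He showed that each $u\in\NX$ equals a continuous function quasi-everywhere, and in~\cite[Theorem~7.6]{Mal} that $u$ is continuous if the metric space is locally compact. We reprove these two theorems with the same hypotheses and conclusions.

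The proof in~\cite{Mal} begins with three separate bounds for the essential oscillation. The Lebesgue case is quoted from Bj\"orn and Bj\"orn~\cite{BjoBjo}, the Zygmund case is treated by weighted series, and the Lorentz case by summation by parts. The last two also need an upper bound for the measure of small balls, which comes from connectedness. A second argument, based on capacitary essential suprema and absolute continuity of the norms, then leads from boundedness to continuity.

We also start from the telescoping series of integral means, but we estimate the \emph{mean} of the gradient over a ball as a whole, without separating the integral from the measure of the ball. The mean of a decreasing rearrangement over $(0,t)$ decreases in $t$, so a lower bound for the measure suffices. The resulting estimate \eqref{eq:key} does not depend on the center of the ball, and it is summable in every case. Hence the series converges uniformly, and its tails are a modulus of continuity. This last step is the classical Dini criterion for mean oscillation, see Spanne~\cite{Spa}. For related rearrangement inequalities in metric spaces, see Kali\v s and Milman~\cite{KalMil} and Mart\'\i n~\cite{Mar}.

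In~\cite{Mal}, the exceptional set is removed by means of a Vitali--Carath\'eodory theorem for function lattices, outer regularity of the capacity on null sets, and lower bounds for the capacity. Bj\"orn, Bj\"orn and Mal\'y~\cite{BjoBjoMal} have since studied the first two properties further. From this route we retain only the lower semicontinuous path distance of J\"arvenp\"a\"a, J\"arvenp\"a\"a, Rogovin, Rogovin and Shanmugalingam~\cite{JJRRS} and Bj\"orn, Bj\"orn and Shanmugalingam~\cite{BjoBjoSha}. Applied directly to that distance, the oscillation estimate shows that every point lies on a curve along which the upper gradient is integrable. No such curve can meet the exceptional set.

Section~\ref{sec:prelim} contains the definitions and the textbook facts that we use. The oscillation estimate is proved in Section~\ref{sec:osc}. Section~\ref{sec:curves} constructs the curves and is needed only for locally compact spaces. The two theorems are deduced in Section~\ref{sec:cont}.

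\section{Preliminaries}
\label{sec:prelim}
Let $(\Pcal,\dd)$ be a metric space with a Borel regular measure $\mu$ that is positive and finite on balls. Balls are open, and $\tau B(x,r)=B(x,\tau r)$. We write $u_A=\fint_A u\,d\mu$ for the mean of $u$ over $A$. The measure is assumed to be \emph{doubling}, i.e., $\mu(2B)\le c_\dbl\,\mu(B)$ for all balls $B$. We fix $s>0$ and $c_s\in(0,1]$ such that
\begin{equation}
\label{eq:dim}
 \frac{\mu(B(y,r))}{\mu(B(x,R))}\ge c_s\Bigl(\frac rR\Bigr)^s
 \quad\text{for $0<r\le R$ and $y\in B(x,R)$.}
\end{equation}

Two standard properties of $\mu$ will be used. For every Borel set $A$ and every $\delta>0$, there is an open set $U\supset A$ with $\mu(U\setminus A)<\delta$, see~\cite[Theorem~1.10]{Mat}. If $u$ is integrable on balls, then $u_{B(x,r)}\to u(x)$ as $r\to0$ for a.e.\ $x$, by the Lebesgue differentiation theorem~\cite[Theorem~1.8]{Hei}.

A \emph{curve} is a non-constant rectifiable path $\gamma:[0,l]\to\Pcal$, parametrized by arc length. A Borel function $g:\Pcal\to[0,\infty]$ is an \emph{upper gradient} of $u:\Pcal\to[-\infty,\infty]$ if
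\[
 |u(\gamma(0))-u(\gamma(l))|\le\int_\gamma g\,ds
\]
for all curves $\gamma$. The left-hand side is read as $\infty$ if either value is infinite. Throughout, $\Pcal$ supports a \emph{$p$-Poincar\'e inequality} with $1\le p<\infty$. This means that, for some $c_\PI>0$ and $\lambda\ge1$,
\begin{equation}
\label{eq:PI}
 \fint_B|u-u_B|\,d\mu\le c_\PI\diam(B)\biggl(\fint_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
whenever $B$ is a ball, $u$ is integrable on balls, and $g$ is an upper gradient of $u$.

Let $X$ be a quasi-Banach function lattice over $(\Pcal,\mu)$, as in~\cite[Section~2]{Mal}. We need only the following of its properties: $X$ consists of the everywhere defined measurable functions $h$ with $\|h\|_X<\infty$, the functional $\|\cdot\|_X$ is absolutely homogeneous, and $\|h_1\|_X\le\|h_2\|_X$ if $|h_1|\le|h_2|$ a.e.

\begin{df}
The \emph{Newtonian space} $\NX$ consists of the measurable functions $u$ with
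\[
 \|u\|_\NX=\|u\|_X+\inf\{\|g\|_X: g\text{ is an upper gradient of }u\}<\infty .
\]
The \emph{capacity} of $E\subset\Pcal$ is $C_X(E)=\inf\{\|u\|_\NX: u\ge1\text{ on }E\}$. A property holds \emph{$C_X$-quasi-everywhere} if it fails only on a set of capacity zero.
\end{df}

The \emph{decreasing rearrangement} of a measurable function $h$ on a ball $B$ will be taken with respect to the normalized measure, so that
\[
 h_B^*(t)=\inf\bigl\{\tau\ge0:\mu(\{x\in B:|h(x)|>\tau\})\le t\mu(B)\bigr\},\qquad 0<t<1.
\]
If $A\subset B$ and $\mu(A)=\theta\mu(B)>0$, then the Hardy--Littlewood inequality~\cite[Chapter~2, Theorem~2.2]{BenSha} gives
\begin{equation}
\label{eq:HL}
 \fint_A|h|^p\,d\mu\le\frac1\theta\int_0^\theta h_B^*(t)^p\,dt.
\end{equation}
For decreasing $f\ge0$ on $(0,1)$, the \emph{Zygmund} and \emph{Lorentz} norms are
\begin{align*}
 \|f\|_{L^s(\log L)^\alpha}&=\biggl(\int_0^1 f(t)^s\Bigl(1+\log\frac1t\Bigr)^{\alpha s}dt\biggr)^{1/s},\\
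 \|f\|_{L^{s,1}}&=\int_0^1 f(t)\,t^{1/s-1}\,dt.
\end{align*}
Let $Y$ be one of these spaces or $L^p$. We write $X\emb Y_\loc$ if every ball $B$ has a constant $c(B)$ such that $\|h_B^*\|_Y\le c(B)\|h\|_X$ for all $h\in X$. This agrees with the definition in~\cite{Mal}, since normalizing the measure only multiplies the norm of $Y$ over $B$ by a constant.

The constants implicit in $\lesssim$ depend only on $p$, $s$, $\alpha$, $c_s$, $c_\dbl$ and $c_\PI$.

\section{Oscillation of Newtonian functions}
\label{sec:osc}
The proof is organized around one quantity, which adds up the largest values of the right-hand side of \eqref{eq:PI} at each dyadic scale.

\begin{df}
Given a ball $B$ of radius $R$, let $r_k=2^{2-k}R$ for $k=0,1,\ldots$. For measurable $g\ge0$, put
\[
 a_k(g)=r_k\sup_{x\in B}\biggl(\fint_{B(x,\lambda r_k)}g^p\,d\mu\biggr)^{1/p}
 \quad\text{and}\quad S_B(g)=\sum_{k=0}^\infty a_k(g).
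\]
\end{df}

All the balls in this definition lie in $5\lambda B$. With $t_k=2^{-ks}$ and $c=(4/5)^sc_s\le1$, inequality \eqref{eq:dim} gives
\begin{equation}
\label{eq:lower}
 \mu(B(x,\lambda r_k))\ge c\,t_k\,\mu(5\lambda B)\quad\text{for all }x\in B.
\end{equation}

We first record the telescoping argument, cf.~\cite{HajKos,Spa}.

\begin{pro}
\label{pro:dini}
Let $u$ be integrable on balls, with an upper gradient $g$ such that $S_B(g)<\infty$. Then $u$ agrees a.e.\ in $B$ with a continuous function $v:B\to\Rbb$, and
\begin{equation}
\label{eq:modulus}
 |v(x)-v(y)|\le C_0\sum_{j=k}^\infty a_j(g)
 \quad\text{if $x,y\in B$ and $\dd(x,y)\le r_{k+1}$,}
\end{equation}
where $k\ge0$ and $C_0=4c_\dbl^2c_\PI$. In particular, $|v(x)-v(y)|\le C_0S_B(g)$ for all $x,y\in B$.
\end{pro}

\begin{proof}
Let $u_k(x)=u_{B(x,r_k)}$. If $x,y\in B$ and $\dd(x,y)\le r_{k+1}$, then $B(y,r_{k+1})\subset B(x,r_k)\subset B(y,4r_{k+1})$. By doubling and \eqref{eq:PI},
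\begin{equation}
\label{eq:step}
 |u_{k+1}(y)-u_k(x)|\le c_\dbl^2\fint_{B(x,r_k)}|u-u_k(x)|\,d\mu\le\frac{C_0}2a_k(g).
\end{equation}
Taking $y=x$, we see that $u_k$ converges on $B$ to a function $v$ with $|v-u_k|\le\frac12C_0\sum_{j\ge k}a_j(g)$. Adding the bounds for $|v(x)-u_k(x)|$ and $|v(y)-u_{k+1}(y)|$ to \eqref{eq:step} gives \eqref{eq:modulus}. Thus $v$ is continuous, and $v=u$ a.e.\ in $B$ by the Lebesgue differentiation theorem. The last assertion is the case $k=0$, as $r_1=2R$.
\end{proof}

Next, we check that $S_B$ is finite under each of the four hypotheses of~\cite[Theorem~7.1]{Mal}.

\begin{pro}
\label{pro:sum}
Assume one of the following:
\begin{enumerate}
 \item[(a)] $p>s$ and $Y=L^p$;
 \item[(b)] $p=s=1$ and $Y=L^1(\log L)^\alpha$ with $\alpha\ge1$;
 \item[(c)] $p=s>1$ and $Y=L^s(\log L)^\alpha$ with $\alpha>1$;
 \item[(d)] $1\le p<s$ and $Y=L^{s,1}$.
\end{enumerate}
Let $B$ be a ball of radius $R$, let $g\ge0$ be measurable, and put $f=g^*_{5\lambda B}$. Then $S_B(g)\lesssim R\|f\|_Y$. In case \textup{(a)}, moreover, $a_k(g)\lesssim 2^{-k(1-s/p)}R\|f\|_Y$.
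\end{pro}

\begin{proof}
The mean of $f^p$ over $(0,\theta)$ decreases in $\theta$. Hence, by \eqref{eq:HL} and \eqref{eq:lower}, the mean of $g^p$ over $B(x,\lambda r_k)$ is at most $(ct_k)^{-1}\int_0^{ct_k}f^p\,dt$ for every $x\in B$. Since $r_k=4Rt_k^{1/s}$, it follows that
\begin{equation}
\label{eq:key}
 a_k(g)\lesssim R\,t_k^{1/s-1/p}\biggl(\int_0^{t_k}f^p\,dt\biggr)^{1/p}.
\end{equation}

In case (a), this gives $a_k(g)\lesssim2^{-k(1-s/p)}R\|f\|_Y$. In case (c), it gives $a_k(g)\lesssim(1+k)^{-\alpha}R\|f\|_Y$, because $1+k\lesssim1+\log(1/t)$ for $t<t_k$. Both bounds are summable.

In cases (b) and (d), we have $\|f\|_Y=\int_0^1f\omega\,dt$, where $\omega(t)=(1+\log(1/t))^\alpha$ and $\omega(t)=t^{1/s-1}$, respectively. Monotonicity of $f$ yields $\int_0^{t_k}f^p\,dt\le\sum_{j\ge k}f(t_{j+1})^pt_j$. As the $p$th root is subadditive, summing \eqref{eq:key} leads to
\[
 S_B(g)\lesssim R\sum_{j=0}^\infty f(t_{j+1})\,b_j,
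 \quad\text{where } b_j=t_j^{1/p}\sum_{k=0}^jt_k^{1/s-1/p}.
\]
In case (b), $b_j=(j+1)t_j$. In case (d), the geometric sum is comparable to its last term, so $b_j\lesssim t_j^{1/s}$. Either way, $b_j\lesssim\int_{t_{j+2}}^{t_{j+1}}\omega\,dt$. Since $f(t_{j+1})\le f$ on $(t_{j+2},t_{j+1})$, we conclude that $S_B(g)\lesssim R\int_0^1f\omega\,dt$.
\end{proof}

\section{Existence of curves in locally compact spaces}
\label{sec:curves}
In this section, Proposition~\ref{pro:dini} is applied to a path distance. The lemma that makes this possible is known, see~\cite[Lemmata~3.1--3.3]{BjoBjoSha} and~\cite{JJRRS}. We include its proof for completeness.

\begin{lem}
\label{lem:lsc}
Let $G\subset\Pcal$ be open with compact closure, and let $\rho:\Pcal\to[1,\infty]$ be lower semicontinuous. Put $w=0$ outside $G$, and
\[
 w(y)=\inf\biggl\{\int_\gamma\rho\,ds:\gamma\text{ is a curve from $y$ to }\Pcal\setminus G\biggr\}
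 \quad\text{for }y\in G,
\]
where $\inf\emptyset=\infty$. Then, for $0<M<\infty$, the function $\min\{w,M\}$ is lower semicontinuous and has $\rho$ as an upper gradient.
\end{lem}

\begin{proof}
Concatenation shows that $w(y)\le w(z)+\int_\gamma\rho\,ds$ for each curve $\gamma$ with endpoints $y$ and $z$. This inequality is preserved by truncation, which proves the claim about the upper gradient.

For the semicontinuity, it suffices to show that $w(y)\le L$ whenever $y_j\to y$ in $G$ and $w(y_j)<L<\infty$. Choose curves $\gamma_j:[0,l_j]\to\Pcal$ from $y_j$ to $\Pcal\setminus G$ with $\int_{\gamma_j}\rho\,ds<L$, stopped when they first leave $G$. They lie in $\overline G$, and $l_j<L$ since $\rho\ge1$. Extend them to $[0,L]$ by their final values. By the Arzel\`a--Ascoli theorem, we may assume that $l_j\to l$ and that $\gamma_j$ converges uniformly to a $1$-Lipschitz map $\gamma$. Then $\gamma(0)=y$ and $\gamma(l)\notin G$. As $\gamma$ has speed at most $1$, the semicontinuity of $\rho$ and Fatou's lemma give
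\[
 w(y)\le\int_0^l\rho(\gamma(t))\,dt\le\liminf_{j\to\infty}\int_0^{l_j}\rho(\gamma_j(t))\,dt\le L.\qedhere
\]
\end{proof}

\begin{pro}
\label{pro:curves}
Assume that $\Pcal$ is locally compact and has more than one point. Let $g:\Pcal\to[0,\infty]$ be a Borel function with $S_B(g)<\infty$ for all balls $B$. Then every $x\in\Pcal$ is an endpoint of a curve $\gamma$ with $\int_\gamma g\,ds<\infty$.
\end{pro}

\begin{proof}
Choose balls $G\subset B$ centered at $x$ so that $\overline G$ is compact and $B\setminus\overline G\ne\emptyset$. We first majorize $g$ by the classical Vitali--Carath\'eodory construction. For measurable $F$, we have $a_k(\chi_F)\le r_k$, and \eqref{eq:lower} shows that $a_k(\chi_F)\to0$ as $\mu(F)\to0$ for each $k$. Hence $S_B(\chi_F)\to0$ as $\mu(F)\to0$. We can therefore find open sets $U_j\supset\{g>j\}$, $j\ge1$, such that $F_j=U_j\setminus\{g>j\}$ satisfies $S_B(\chi_{F_j})\le2^{-j}$. The function $\rho=1+\sum_{j\ge1}\chi_{U_j}$ is lower semicontinuous, and
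\[
 g\le\rho\le1+g+\sum_{j=1}^\infty\chi_{F_j}\quad\text{everywhere in }\Pcal.
\]
By Minkowski's inequality, $S_B$ is countably subadditive. Thus $K=C_0S_B(\rho)$ is finite.

Let $w$ be as in Lemma~\ref{lem:lsc}, and apply Proposition~\ref{pro:dini} to $\widetilde w=\min\{w,K+1\}$ and $\rho$. Since $\widetilde w$ vanishes on $B\setminus\overline G$, which has positive measure, we get $\widetilde w\le K$ a.e.\ in $B$. The null set $B\cap\{\widetilde w>K\}$ is open, so it is empty. In particular, $w(x)\le K$, which provides the curve.
\end{proof}

\section{Continuity of Newtonian functions}
\label{sec:cont}
We can now prove~\cite[Theorems~7.1 and~7.6]{Mal}. The passage from equality a.e.\ to equality quasi-everywhere is the usual argument along curves, cf.~\cite{Sha} and~\cite[Chapter~1]{BjoBjo}.

\begin{thm}
\label{thm:qe}
Let $\mu$ be doubling and satisfy \eqref{eq:dim}, and let $\Pcal$ support a $p$-Poincar\'e inequality. Assume one of the following:
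\begin{enumerate}
 \item[(a)] $p>s$ and $X\emb L^p_\loc$;
 \item[(b)] $p=s=1$ and $X\emb L^1(\log L)^\alpha_\loc$ with $\alpha\ge1$;
 \item[(c)] $p=s>1$ and $X\emb L^s(\log L)^\alpha_\loc$ with $\alpha>1$;
 \item[(d)] $1\le p<s$ and $X\emb L^{s,1}_\loc$.
\end{enumerate}
Then each $u\in\NX$ agrees $C_X$-quasi-everywhere with a continuous function $v\in\NX$. In case \textup{(a)}, $v$ is $(1-s/p)$-H\"older continuous on every ball.
\end{thm}

\begin{proof}
Let $g\in X$ be an upper gradient of $u$. Each of the four norms dominates the norm of $L^1(0,1)$, so $u$ is integrable on balls. By Propositions~\ref{pro:sum} and~\ref{pro:dini}, on every ball $B$ we have $S_B(g)<\infty$, and $u$ agrees a.e.\ in $B$ with a continuous function. These functions coincide where the balls overlap, since non-empty open sets have positive measure. They define a continuous $v:\Pcal\to\Rbb$ with $v=u$ a.e.

In case (a), let $x\ne y$ lie in a ball $B$ of radius $R$, and choose $k\ge0$ with $r_{k+2}<\dd(x,y)\le r_{k+1}$. Then $2^{-k}<\dd(x,y)/R$, so \eqref{eq:modulus} and Proposition~\ref{pro:sum} give
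\[
 |v(x)-v(y)|\lesssim R^{s/p}\,\|g^*_{5\lambda B}\|_{L^p}\,\dd(x,y)^{1-s/p}.
\]

In all cases, let $E=\{u\ne v\}$, and redefine $g$ to be $\infty$ on a Borel null set containing $E$. Then $g$ is still an upper gradient of $u$, and neither $\|g\|_X$ nor any $S_B(g)$ has changed. We claim that
\begin{equation}
\label{eq:exc}
 \int_\gamma g\,ds=\infty\quad\text{for every curve $\gamma$ that meets }E.
\end{equation}
Indeed, suppose that $\int_\gamma g\,ds<\infty$. The upper gradient inequality on subcurves shows that $u\circ\gamma$ is finite and continuous. Also, $\gamma(t)\notin E$ for a.e.\ $t$, as $g=\infty$ on $E$. The continuous functions $u\circ\gamma$ and $v\circ\gamma$ thus agree a.e., and hence everywhere. So $\gamma$ avoids $E$.

By \eqref{eq:exc}, $g$ is an upper gradient of $v$, whence $v\in\NX$. For the same reason, $\eps g$ is an upper gradient of $\chi_E$ for every $\eps>0$. Since $\|\chi_E\|_X=0$, we obtain $C_X(E)\le\eps\|g\|_X$, and so $C_X(E)=0$.
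\end{proof}

\begin{thm}
\label{thm:all}
If, in addition to the hypotheses of Theorem~\ref{thm:qe}, $\Pcal$ is locally compact, then every $u\in\NX$ is continuous.
\end{thm}

\begin{proof}
Let $v$, $E$ and the redefined $g$ be as in the previous proof. If $\Pcal$ is a single point, then the null set $E$ is empty. Otherwise, Proposition~\ref{pro:curves} places every point on a curve with $\int_\gamma g\,ds<\infty$, and $E$ is empty by \eqref{eq:exc}. Thus $u=v$.
\end{proof}

\begin{rem}
In~\cite{Mal}, Theorem~\ref{thm:all} is derived from the fact that points have positive capacity. Here that fact is a consequence. Once $u\in\NX$ is known to be continuous, Propositions~\ref{pro:dini} and~\ref{pro:sum} give
\[
 \sup_B|u-u_B|\lesssim R\,\|g^*_{5\lambda B}\|_Y
\]
for every ball $B$ of radius $R$ and every upper gradient $g\in X$ of $u$. Hence $\sup_B|u|\le C(B)\|u\|_\NX$ with $C(B)$ independent of $u$, and $C_X(\{x\})\ge1/C(B)$ for all $x\in B$.
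\end{rem}

\end{document}
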